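\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\spd}{\mathsf c}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Averaging with hysteresis for non autonomous slow-fast systems of stochastic RDEs: the bistable case\thanks{{\em Key words}: averaging principle, evolution families of measures, almost periodic fronts, phase coexistence, hysteresis}}
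\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider slow-fast reaction-diffusion systems in $\R^d$ whose fast equation is bistable, has almost periodic coefficients and is forced by a weak noise of fixed intensity. We determine when the noise makes the fast motion forget its past. The answer is given by two thresholds for the slow variable, defined through the speeds of deterministic planar fronts. Apart from windows around the thresholds that shrink with the noise, the fast equation has exactly one evolution family of measures outside the interval they bound, and at least two almost periodic families inside it. The limiting slow motion obeys an equation with relay hysteresis. The thresholds coincide for all reaction terms if and only if the diffusion matrix is a scalar function of time multiplied by a constant matrix. For every other diffusion matrix, the classical averaging principle fails for a periodically stimulated FitzHugh--Nagumo system.
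\end{abstract}

\section{Introduction}

This paper concerns slow-fast systems on $\R^d$, $d\geq1$, of the form
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tu_\e&=\Delta u_\e+b(u_\e,v_\e)+S(t,\xi),\\
\partial_tv_\e&=\frac1\e\big[\delta^2\A(t/\e)v_\e+f(t/\e,u_\e,v_\e)\big]+\sigma\,\partial_t\big[W(t/\e,\xi/\delta)\big],\\
u_\e(0)&=u_0,\qquad v_\e(0)=y.
\end{aligned}\right.
\end{equation}
Here $\A(t)=\sum a_{ij}(t)\partial_i\partial_j$ is a periodic elliptic operator, $f$ is almost periodic in time, increasing in $u$ and bistable in $v$, and $W$ is a spatially homogeneous Wiener process. The time scale $\e$ and the front width $\delta=O(\e)$ tend to zero, while the noise intensity $\sigma>0$ stays fixed. The main example is the FitzHugh--Nagumo system with an almost periodic input $I$,
\begin{equation}\label{fhn}
f(t,u,v)=\Lambda\,\big(v-v^3+I(t)+u\big),\qquad b(u,v)=-u-v.
\end{equation}

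Averaging for stochastic reaction-diffusion systems was developed in \cite{cf,c09,c11}, and convergence rates were obtained in \cite{brehier,gsx}, among other works. Motivated by neuronal models with time dependent inputs \cite{wainrib}, Cerrai and Lunardi \cite{cl} treated almost periodic fast equations. They work on a bounded domain with $\delta=1$, take $\A(t)$ to be $\gamma(t)\A$ plus first order terms, and assume enough damping to make the fast dynamics a contraction. The fast equation then has a unique almost periodic evolution family of measures, and its time average gives the averaged coefficient. Further non autonomous results are in \cite{wx,qiao}. In all these papers the fast motion forgets its initial state.

\medskip

The models behind this theory owe their excitability to a bistable reaction and to thin fronts. Contraction excludes the first feature and $\delta=1$ the second. It is natural to hope that noise can replace contraction. It does so on a fixed bounded domain \cite{brehier,bs}, and for ordinary differential equations hysteresis is seen only if the noise vanishes with $\e$ \cite{freidlin,dt}. When $\delta\to0$, however, the fast equation in its own units is
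\begin{equation}\label{frozen}
dv=\big[\A(t)v+f(t,k,v)\big]dt+\sigma\,dW,\qquad x\in\R^d,
\end{equation}
with a frozen value $k\in\R$ of the slow variable. For the reversible $\Phi^4$ dynamics in infinite volume, uniqueness has been proved at high temperature \cite{bdw,dhyz}, and the symmetric model has two phases at low temperature \cite{cgw}. In equilibrium, the convexity of the pressure allows two magnetizations for at most countably many values of the field. This suggests that the noise always nucleates a preferred phase. We show that time dependent coefficients can defeat this mechanism, and we find when they do.

Let $\spd(n,k)$ be the mean speed at which the upper state invades the lower one across a planar front with normal $n$, for \eqref{frozen} with $\sigma=0$. It changes sign at a single value $k(n)$ of $k$. We set
\begin{equation}\label{thresholds}
k_-=\inf_{|n|=1}k(n),\qquad k_+=\sup_{|n|=1}k(n).
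\end{equation}
Fix a margin $\theta>0$ and take $\sigma$ small. Our first result, Theorem \ref{phase}, gives the phase diagram of \eqref{frozen}. There are almost periodic evolution families
\[
\{\mu_t^{+,k}\}_{t\in\R}\ \text{ for }k\geq k_-+\theta,\qquad \{\mu_t^{-,k}\}_{t\in\R}\ \text{ for }k\leq k_+-\theta,
\]
concentrated near the upper and the lower state. If $k\geq k_++\theta$ or $k\leq k_--\theta$, the family is unique and attracts every initial datum. If $k_-+\theta\leq k\leq k_+-\theta$, the two families coexist. The reason is geometric. A finite droplet disappears if it is eroded from two opposite sides, so each phase needs only one favourable direction to be stable.

Averaging against these families gives two coefficients $\bar b^\pm$. Our main result, Theorem \ref{main}, says that every limit $u$ of $u_\e$ satisfies
\begin{equation}\label{relay}
\partial_tu=\Delta u+S+\begin{cases}\bar b^+(u)&\text{on }\cO^+(u),\\ \bar b^-(u)&\text{on }\cO^-(u).\end{cases}
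\end{equation}
When $\delta=o(\e)$, a point enters $\cO^+(u)$ once $u$ exceeds $k_++\theta$ there, and it remains in $\cO^+(u)$ until $u$ falls to $k_-+\theta$. The rule for $\cO^-(u)$ is symmetric. This is a relay, in the terminology of \cite{visintin}.

Finally, Theorem \ref{conformal} shows that
\[
k_-=k_+\ \text{ for every }f\qquad\Longleftrightarrow\qquad a(t)=\gamma(t)\,a(0)\ \text{ for a scalar function }\gamma.
\]
So the form of the principal part assumed in \cite{cl} is exactly the one that rules out hysteresis. For this form, and for inhibitory feedback, the slow limit is determined by $u_0$ up to an error that vanishes with $\sigma$ (Corollary \ref{forget}). For any other $a(t)$, no averaged equation in $u$ alone can describe the limit for all systems \eqref{fhn}, however weak the noise is (Example \ref{counter}).

\medskip

Coexistence on an open set of parameters was discovered by Toom \cite{toom} for cellular automata; see also \cite{bg}. Physicists have predicted it for continuous systems \cite{hjg} and have related it to front speeds that depend on the direction \cite{lge}. To our knowledge it had not been proved for a stochastic PDE. The use of front speeds in block arguments is due to Durrett and Neuhauser \cite{dn}. Lemma \ref{cycle} is a version of the Toom cycles of \cite{sst}, and Toom contours were used for the decay of correlations in \cite{dmp}. Periodic and almost periodic bistable fronts were studied in \cite{abc,shen}. We prove the little we need about them, using the subsolutions of Fife and McLeod \cite{fm}. The step that connects these tools to averaging is an exponential bound on the time that a path spends in the wrong phase. Combined with the Feynman--Kac formula, it takes the place of the contraction in \cite{cl}.

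Our results do not contain those of \cite{cl}. The noise here is additive and weak. Also, the windows of width $\theta$ around $k_\pm$ are not resolved at fixed $\sigma$, so that \eqref{relay} need not determine $u$ uniquely once $u$ enters them.

\section{Notations, hypotheses and a few preliminary results}

We write $B(x,r)$ for closed balls and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The space $E$ consists of the continuous functions on $\R^d$ of polynomial growth, with the norm $\int|y(x)|e^{-|x|}dx$. Laws on $E$ are compared in the associated Wasserstein distance of order one. The letters $C$ and $c$ stand for positive constants that may change from line to line.

We use two facts on almost periodic functions \cite{fink}. They have a mean value. Moreover, for a uniformly almost periodic family and any $\kappa>0$, the multiples of a given positive number that are $\kappa$-translation numbers form a relatively dense set.

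\subsection{The operator $\A(t)$ and the noise}

\begin{Hypothesis}\label{H1}
The matrix $a(t)$ is symmetric, positive definite, periodic and of class $C^1$. The noise is $W(t)=\chi*w(t)$, $t\in\R$, where $w$ is a two-sided cylindrical Wiener process on $L^2(\R^d)$, $\chi\in C_c^\infty(\R^d)$ and $\int\chi\neq0$.
\end{Hypothesis}

Thus $W$ is smooth in space and has a finite range of dependence. We always take $0<\sigma\leq1$.

\subsection{The coefficients $f$ and $b$}

\begin{Hypothesis}\label{H2}
The function $f(t,u,v)$ is twice differentiable in $(u,v)$. For $(u,v)$ in bounded sets, $f$ and these derivatives are bounded and continuous, and the functions $f(\cdot,u,v)$ are uniformly almost periodic. There are constants $0<\lambda\leq L$, $m\geq2$, $0<\beta_0<\beta_1<\beta_5$ and a compact interval $K$ such that the following holds.
\begin{enumerate}
\item For all $(t,u,v)$,
\[
\lambda\leq\partial_uf\leq L,\qquad -L(1+|v|^m)\leq\partial_vf\leq L,\qquad \sgn(v)f(t,0,v)\leq L-\lambda|v|^3.
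\]
\item $\partial_vf\leq-\lambda$ whenever $|v|\geq\beta_1$.
\item For $u\in K$, we have $\partial_vf\geq\lambda$ if $|v|\leq\beta_0$, and $\sgn(v)f\geq\lambda$ if $\beta_0\leq|v|\leq\beta_5$.
\end{enumerate}
\end{Hypothesis}

Bistability is required only for $u\in K$. We put $\iota=(\beta_5-\beta_1)/4$ and $\beta_j=\beta_1+(j-1)\iota$ for $j=2,3,4$.

\begin{Hypothesis}\label{H3}
The function $b$ is Lipschitz continuous with constant $L$. The function $S$ is bounded and continuous, and $u_0,y$ are bounded and uniformly continuous. The width $\delta=\delta_\e>0$ satisfies $\delta/\e\to\ell\in[0,\infty)$.
\end{Hypothesis}

The case $\ell>0$ is the classical scaling of front propagation in FitzHugh--Nagumo systems \cite{ss}. The hypotheses are invariant under $(u,v)\mapsto(-u,-v)$. We therefore prove statements about the upper state only.

\subsection{Two local estimates}

We shall consider the fast equation with a general \emph{input} $u(t,x)$,
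\begin{equation}\label{fast}
dv=\big[\A(t)v+f(t,u,v)\big]dt+\sigma\,dW.
\end{equation}
The input is continuous and of polynomial growth in $x$, locally uniformly in $t$. It may be random and need not be adapted. After subtracting $\sigma W$, this is a parabolic equation with a one-sided Lipschitz nonlinearity. For each initial datum in $E$ it has a unique solution of polynomial growth, which increases with the datum and with the input.

For a cylinder $D=[t_0,t_1]\times B(x_0,r)$, let $[z]_D$ be the supremum of $\|z(t)-z(t')\|_{C^2(B(x_0,r))}$ over $t,t'\in[t_0,t_1]$. Let $h(t)\geq0$ be bounded. If $u\geq k$ on $D$, a solution of \eqref{fast} satisfies there
\begin{equation}\label{super}
\partial_t(v-z)\geq\A(t)v+f(t,k,v)+h(t),\qquad z=\sigma W-\int_{t_0}^th(t')\,dt'.
\end{equation}
We take $h=0$ unless we say otherwise.

\begin{Lemma}\label{down}
If \eqref{super} holds on $D=[t_0,t_0+1]\times B(x_0,1)$, then
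\[
v(t_0+1,x_0)\geq-C(1+|k|+[z]_D).
\]
The same bound holds for $v(t,x_0)$, for all $t\in[t_0,t_0+1]$, after subtracting $\sup_{B(x_0,1)}v(t_0)^-$ from the right side.
\end{Lemma}

\begin{proof}
We may assume $z(t_0)=0$. Let $Y=z-v$ and $N=C(1+|k|+[z]_D)$, with $C$ large. Where $Y\geq N$, Hypothesis \ref{H2} gives $\partial_tY\leq\A(t)Y-\lambda Y^3/16$. For $C'$ large, the function
\[
N+C'(t-t_0)^{-1/2}+C'(1-|x-x_0|^2)^{-1}
\]
satisfies the reverse inequality and is infinite on the parabolic boundary. Hence it dominates $Y$. For the second claim, replace the middle term by $\sup v(t_0)^-$.
\end{proof}

The symmetric upper bound also holds. In particular, after one unit of time, the solutions of \eqref{frozen} have moments of all orders bounded uniformly in $t$, $x$ and the initial datum.

\begin{Lemma}\label{local}
For all $M,T>0$ there are $r\geq1$ and $\kappa\in(0,1]$ with the following property. Let $k\in K$ and $D=[t_0,t_1]\times B(x_0,r)$, with $t_1-t_0\leq T$. Suppose that \eqref{super} holds on $D$, that $v\geq-M$ on $D$ and that $[z]_D\leq\kappa$. Let $V$ solve $\partial_tV=\A(t)V+f(t,k,V)+h$, with $|V|\leq M$ and $V(t_0)\leq v(t_0)$ on $B(x_0,r)$. Then
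\[
v(t,x_0)\geq V(t,x_0)-\iota,\qquad t_0\leq t\leq t_1.
\]
\end{Lemma}

\begin{proof}
Assume $z(t_0)=0$ and let $Y=V+z-v$. Then $Y(t_0)\leq0$ and $Y\leq2M+1$. Where $Y>0$ we have $\partial_tY\leq\A(t)Y+LY+C_M\kappa$. The maximum principle and the Gaussian bound for exit times give $Y(t,x_0)\leq C_Me^{LT}(T\kappa+e^{-cr^2/T})$. It is enough to take $r$ large and $\kappa$ small.
\end{proof}

\section{Almost periodic fronts}

For a unit vector $n$, let $a_n(t)=\langle a(t)n,n\rangle$. Planar solutions of the noiseless equation satisfy
\begin{equation}\label{planar}
\partial_tV=a_n(t)\,\partial_r^2V+f(t,k,V),\qquad r\in\R.
\end{equation}

\begin{Proposition}\label{front}
For each $n$ and $k\in K$ there is a unique number $\spd=\spd(n,k)$ with the following property. For all $M,\kappa>0$ there is $C$, independent of $n,k,s$, such that every solution of \eqref{planar} with $|V(s)|\leq M$ satisfies, for $t\geq s+C$,
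\begin{align*}
V(s)\geq\beta_2\text{ on }(-\infty,0]\ &\Longrightarrow\ V(t,r)\geq\beta_3\ \text{ for }r\leq(\spd-\kappa)(t-s),\\
V(s)\leq-\beta_2\text{ on }[0,\infty)\ &\Longrightarrow\ V(t,r)\leq-\beta_3\ \text{ for }r\geq(\spd+\kappa)(t-s).
\end{align*}
Moreover $\spd(-n,k)=\spd(n,k)$, and there is $c_1>0$ such that
\begin{equation}\label{strict}
\spd(n,l)-\spd(n,k)\geq c_1(l-k),\qquad k<l\text{ in }K.
\end{equation}
\end{Proposition}

\begin{proof}
Let $U=U_s$ be the solution with $U(s,r)=-(\beta_5+1)\tanh r$. It is strictly decreasing in $r$, and $U$ and $U_r$ are uniformly bounded. Its limits at $r=\mp\infty$ solve $\dot V=f(t,k,V)$ and stay outside $[-\beta_5,\beta_5]$. Let $X(s,t)$ be the zero of $U_s(t,\cdot)$.

\emph{Step 1: the front stays steep.} Choose $\beta_0'\in(\beta_0,\beta_1)$ so that $\partial_vf\geq\lambda/2$ for $|v|\leq\beta_0'$. Let $g$ be smooth, odd and nondecreasing, equal to $0$ on $[0,\beta_0]$ and to a large constant on $[\beta_0',\infty)$. Set $\psi_0(v)=\exp(-\int_0^vg)$ and $\psi=\psi_0-\psi_0(\beta_5)$. By Hypothesis \ref{H2}(3),
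\[
f_v\psi-f\psi'=f_v\psi+fg\psi_0\geq c>0\qquad\text{on }[-\beta_5,\beta_5].
\]
For $\nu>0$, the function $q=-U_r-\nu\psi(U)$ satisfies
\[
q_t-a_nq_{rr}-\big[f_v+\nu a_n\psi''\,(\nu\psi-U_r)\big]q=\nu\big[f_v\psi-f\psi'+\nu^2a_n\psi''\psi^2\big].
\]
For $\nu$ small, the right side is positive in $\{|U|<\beta_5\}$, and $q\geq0$ on the parabolic boundary of this region. Hence $q\geq0$ in the region, so that
\begin{equation}\label{steep}
U_r\leq-c\qquad\text{wherever }|U|\leq\beta_4.
\end{equation}

\emph{Step 2: other solutions follow $U$.} We may assume $M\geq\beta_5$. Let $V$ start from $\beta_2$ on $(-\infty,0]$ and from $-M$ on $(0,\infty)$. The equation $\dot V=f(t,k,V)$ preserves the half-lines $\pm V\geq\beta_1$ and contracts them at rate $\lambda$. So there is $T_0$ such that, at $t_1=s+T_0$, the limits of $V$ and $U$ at $r=\mp\infty$ differ by at most $\iota/2$. These limits are approached uniformly in $n,k,s$. Therefore $V(t_1,r)\geq U(t_1,r+C_1)-\iota$ for a constant $C_1$.

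Let $p(t)=\iota e^{-\lambda(t-t_1)}$ and $\zeta(t)=C_1+C_2\int_{t_1}^tp$. The function $U(t,r+\zeta(t))-p(t)$ is a subsolution provided that
\[
C_2\,p\,U_r+\lambda p+f(t,k,U)-f(t,k,U-p)\leq0.
\]
Where $|U|\geq\beta_2$ this follows from Hypothesis \ref{H2}(2). Elsewhere it follows from \eqref{steep}, for $C_2$ large. Since $\zeta$ is bounded, \eqref{steep} now gives
\begin{equation}\label{follow}
V(t,r)\geq\beta_3\qquad\text{for }t\geq s+T_0,\quad r\leq X(s,t)-C.
\end{equation}
For $t\leq s+T_0$ we have $V(t,r)>0$ for $r\leq-C$. By comparison the same holds for every solution in the first implication, and the symmetric bounds hold for the second.

\emph{Step 3: the mean speed.} By \eqref{steep}, Step 2 applies from time $t$ to suitable translates of $U_s$. This gives
\begin{equation}\label{additive}
|X(s,t')-X(s,t)-X(t,t')|\leq C,\qquad |X(s,t)|\leq C(1+t-s),
\end{equation}
for $s\leq t\leq t'$. Fix $T\geq1$. Let $\tau$ be a multiple of the period of $a$ such that $f(\cdot+\tau)$ differs from $f$ by at most $\beta_0e^{-LT}/T$ for the relevant values of $(k,v)$. Then $|U_{s+\tau}(t+\tau)-U_s(t)|\leq\beta_0$ for $t\leq s+T$. By \eqref{steep}, the two zeros are within distance $C$. Cutting $[0,T']$ into pieces of length at most $T$, we get
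\[
|X(\tau,\tau+T')-X(0,T')|\leq C(1+T'/T).
\]
Every $s$ is within some distance $l_T$ of such a $\tau$. With $T'=T(1+l_T)$, it follows from \eqref{additive} that $|X(s,s+T')-X(0,T')|\leq CT'/T$ for all $s$. Cutting once more, and writing $\spd_T=X(0,T')/T'$,
\[
|X(s,t)-\spd_T(t-s)|\leq C(t-s)/T+CT'.
\]
Hence $\spd_T$ has a limit $\spd$ as $T\to\infty$, and $X(s,t)/(t-s)\to\spd$ uniformly in $n,k,s$ as $t-s\to\infty$. Together with \eqref{follow}, this proves the two implications, which clearly determine $\spd$.

Finally, $a_{-n}=a_n$. If $c_1\sup|U_r|\leq\lambda$, then $U(t,r-c_1(l-k)(t-s))$ is a subsolution of the equation with parameter $l$. This gives \eqref{strict}.
\end{proof}

Let $k(n)$ be the infimum of the $k\in K$ with $\spd(n,k)>0$, or $\max K$ if there are none. Define $k_\pm$ by \eqref{thresholds}.

\begin{Hypothesis}\label{H4}
The thresholds $k_-$ and $k_+$ lie in the interior of $K$.
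\end{Hypothesis}

\begin{Example}\label{exfhn}
Let $f$ be given by \eqref{fhn}, with $\Lambda>0$ and $I$ almost periodic, and assume $I_0:=\sup|I|<1/(3\sqrt3)$. Hypothesis \ref{H2} holds with $K=[-1/(3\sqrt3),1/(3\sqrt3)]$ and with $\beta_0<1/\sqrt3<\beta_1<\beta_5$ close to each other. For the odd reaction $\Lambda(v-v^3)$ all speeds vanish, by symmetry. Comparison and \eqref{strict} then give $|k(n)|\leq I_0$. So Hypothesis \ref{H4} holds too.
\end{Example}

\begin{Theorem}\label{conformal}
If $a(t)=\gamma(t)a(0)$ for a scalar function $\gamma$, then $k_-=k_+$ for every $f$ satisfying Hypothesis \ref{H2}. Otherwise there is a periodic input $I$ as in Example \ref{exfhn} such that $k_-<0<k_+$ for all large $\Lambda$.
\end{Theorem}

\begin{proof}
In the first case, a rescaling of $r$ shows that $\spd(n,k)/\sqrt{a_n(0)}$ does not depend on $n$. Hence $k(n)$ does not either.

For $|h|<2/(3\sqrt3)$, let $r_1<r_2<r_3$ be the roots of $v-v^3+h$. The function
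\[
Q(h,z)=\frac{r_1+r_3}2-\frac{r_3-r_1}2\tanh\frac{(r_3-r_1)z}{2\sqrt2}
\]
solves $Q_{zz}+\spd_0(h)Q_z+Q-Q^3+h=0$, where $\spd_0(h)=-3r_2/\sqrt2$. The function $\spd_0$ is odd and smooth, with a positive derivative. Let $I$ be $C^1$ and periodic, let $k$ be an interior point of $K$, and set $h(t)=I(t)+k$. Define
\[
V(t,r)=Q\Big(h(t),\sqrt{\Lambda/a_n(t)}\,\big(r-\zeta(t)\big)\Big),\qquad \zeta'=\sqrt{\Lambda a_n}\;\spd_0(h).
\]
Then
\[
V_t-a_nV_{rr}-f(t,k,V)=Q_hh'-\frac{a_n'}{2a_n}\,zQ_z,
\]
which is bounded uniformly in $\Lambda$. So $V$ is a subsolution for the parameter $k+C/\Lambda$ and a supersolution for $k-C/\Lambda$. By Proposition \ref{front},
\begin{equation}\label{adiabatic}
\spd(n,k-C/\Lambda)\leq\sqrt\Lambda\ \operatorname{mean}\big(\sqrt{a_n}\,\spd_0(I+k)\big)\leq\spd(n,k+C/\Lambda).
\end{equation}

If $a$ is not of the stated form, polarization gives $n,n'$ such that $\sqrt{a_n}$ and $\sqrt{a_{n'}}$ are linearly independent. Choose a small smooth $J$, with the same period as $a$, such that $\sqrt{a_n}J$ has positive mean and $\sqrt{a_{n'}}J$ has negative mean. Put $I=\spd_0^{-1}(J)$. For some $\kappa>0$, the mean in \eqref{adiabatic} is positive for $(n,-\kappa)$ and negative for $(n',\kappa)$. Hence $k(n)\leq-\kappa/2$ and $k(n')\geq\kappa/2$ for large $\Lambda$.
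\end{proof}

By the same argument, an explicit example in dimension two is
\begin{equation}\label{explicit}
\A(t)=(2+\sin t)\,\partial_1^2+(2-\sin t)\,\partial_2^2,\qquad I(t)=\tfrac1{10}\sin t,\qquad \Lambda\text{ large}.
\end{equation}

From now on we assume Hypotheses \ref{H1}--\ref{H4}. We fix $\theta>0$ such that $[k_--\theta,k_++\theta]\subset K$, and we write
\[
k'=k_-+\theta,\qquad k''=k_++\theta.
\]

\section{The slow-fast system}

In the variables $(t/\e,\xi/\delta)$, the second equation of \eqref{sys} is \eqref{fast} with input $u_\e(\e t,\delta x)$. For fixed $\e$, the system has a one-sided Lipschitz reaction term and additive noise. By the standard theory of dissipative systems in weighted spaces \cite{dpz}, it has a unique continuous solution of polynomial growth. Its moments are bounded on bounded time intervals, uniformly in space.

\begin{Lemma}\label{tight}
For all $q\geq1$ and $t^*>0$, the norms $\|u_\e(t,\xi)\|_q$ and $\|v_\e(t,\xi)\|_q$ are bounded uniformly in $\e$, $\xi$ and $t\leq t^*$. The laws of $u_\e$ are tight in $C([0,\infty)\times\R^d)$, for the topology of locally uniform convergence.
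\end{Lemma}

\begin{proof}
Let $\zeta$ be the stationary solution of $d\zeta=-\zeta\,dt+\sigma\,dW$, and let $Y=v-\zeta$ for a solution $v$ of \eqref{fast}. Distinguishing the cases $|Y|\geq2|\zeta|$ and $|Y|<2|\zeta|$, we find
\[
\partial_t|Y|\leq\A(t)|Y|-|Y|+C\big(1+|u|+|\zeta|^{m+1}+|\nabla^2\zeta|\big).
\]
Therefore, for any input and any bounded initial datum,
\begin{equation}\label{moments}
\|v(t,x)\|_q\leq C_q\Big(1+\sup|v(0)|+\sup_{t'\leq t,\,x'}\|u(t',x')\|_q\Big).
\end{equation}
We insert this in the mild form of the slow equation, and Gronwall's lemma gives the moment bounds. The increments of $u_\e(t)-e^{t\Delta}u_0$ are then bounded in $L^q(\Omega)$ by $C_q(|t-t'|^{1/2}+|\xi-\xi'|)$. Tightness follows from Kolmogorov's criterion.
\end{proof}

\section{Stability of the phases of the fast equation}

\begin{Definition}
A random set $\cB\subset\R\times\R^d$ is \emph{thin} if, for every deterministic continuous path $X$ and all $t_0<t$,
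\[
\E\exp\Big(4(L+\lambda)\int_{t_0}^t1_{\cB}(t',X_{t'})\,dt'\Big)\leq4e^{\lambda(t-t_0)}.
\]
\end{Definition}

The next proposition confines the wrong phase to sets that depend on the noise only. It holds simultaneously for all inputs, which is what allows us to couple the fast equation to the slow one.

\begin{Proposition}\label{stable}
There are $\sigma_0,C_*>0$ such that, for $0<\sigma\leq\sigma_0$ and $s\leq s_*\leq\infty$, there are random sets $\cB_s$ and $\cD_{s,s_*}$ in $(s,\infty)\times\R^d$ with the following properties.
\begin{enumerate}
\item $\cB_s$ is thin, and it contains any given point with probability at most $1/10$.
\item For $t\geq s$, the set $\cD_{s,s_*}$ meets $[t,t+1]\times B(x,1)$ with probability at most
\[
C_\sigma(1+t-s)^d\exp\big(-c_\sigma\sqrt{\min(t,s_*)-s}\,\big).
\]
\item Let $t>s$ and $B=B(x,C_*(t-s)+C)$. Let $v$ solve \eqref{fast} with $u\geq k'$ on $[s,t]\times B$. Then $v(t,x)\geq\beta_1$ in each of the following cases:
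\begin{enumerate}
\item $v(s)\geq\beta_2$ on $B$, and $(t,x)\notin\cB_s$;
\item $v$ is a solution from time $s-3$ on, $u\geq k''$ on $[s-3,\min(t,s_*)]\times B$, and $(t,x)\notin\cB_s\cup\cD_{s,s_*}$.
\end{enumerate}
\end{enumerate}
\end{Proposition}

\subsection{Comparison with a cellular automaton}

By \eqref{strict} there are $c_2>0$ and a direction $n_0$ such that
\[
\spd(\pm n_0,k')\geq c_2,\qquad \spd(n,k'')\geq c_2\ \text{ for all }n.
\]
Let $M\geq\beta_5$ be at least the constant given by Lemma \ref{down} for $k\in K$ and $[z]_D\leq1$. We take it so large that $[-M,M]$ is invariant for the noiseless equations. Let $V$ be a planar solution, for one of the above pairs of direction and parameter, which starts at time $t_0$ from $\beta_2$ on $(-\infty,0]$ and from $-M$ elsewhere. By Proposition \ref{front} there is $T\geq1$ such that all these solutions satisfy $V(t_0+T,2+\sqrt d)\geq\beta_3$.

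Take $r,\kappa$ from Lemma \ref{local}, and let $R=r+\sqrt d+2$. For $i\in\Z^d$, $j\geq0$ and a unit vector $n$, define
\[
Q_i=i+[0,1)^d,\qquad s_j=s+jT,\qquad A(n)=\{e\in\Z^d:|e|\leq R,\ \langle e,n\rangle\geq2\}.
\]
A site $(i,j)$ with $j\geq1$ is an \emph{error} if $[\sigma W]_D>\kappa$ on $D=[s_{j-1}-1,s_j]\times B(i,2R)$. The set $\cE$ of errors has a finite range of dependence, which does not depend on $\sigma$. Hence
\begin{equation}\label{product}
\Pro(F\subset\cE)\leq p_\sigma^{|F|}\ \text{ for finite sets }F,\qquad p_\sigma\to0\ \text{ as }\sigma\to0.
\end{equation}

Suppose that $(i,j)$ is not an error and that $u\geq k'$ on $D$. By Lemma \ref{down}, $v\geq-M$ on $[s_{j-1},s_j]\times B(x_0,r)$ for $x_0\in Q_i$. If $j=1$ and the solution only starts at time $s$, this remains true when $v(s)\geq0$ on $B(i,2R)$. Lemma \ref{local} now gives two rules.
\begin{itemize}
\item[(R1)] If $v(s_{j-1})\geq\beta_2$ on the cubes indexed by $i+A(n)$, then $v(s_j)\geq\beta_2$ on $Q_i$. This holds for $n=\pm n_0$, and for every $n$ if $u\geq k''$ on $D$.
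\item[(R2)] If $v(s_{j-1})\geq\beta_2$ on all $Q_{i'}$ with $|i'-i|\leq R$, then $v\geq\beta_1$ on $[s_{j-1},s_j]\times Q_i$.
\end{itemize}
For (R1) we compare with $V(t,2+\sqrt d-\langle x-x_0,n\rangle)$. For (R2) we compare with the spatially constant solution starting from $\beta_2$; the conclusion up to time $t$ uses the input only up to time $t$.

Define sets $Z_j\subset\Z^d$ by $Z_0=\emptyset$ and
\begin{equation}\label{rule}
i\in Z_j\iff(i,j)\in\cE,\ \text{ or }\ i+A(n)\text{ meets }Z_{j-1}\text{ for both }n=\pm n_0.
\end{equation}
We call $(i,j)$ \emph{marked} if it is an error or if $Z_{j-1}$ has a point within distance $R$ of $i$. A \emph{walk} is a finite sequence of sites whose steps have the form $(e,\pm1)$ with $|e|\leq R$.

\begin{Lemma}\label{cycle}
Every marked site is the origin of a walk that, for some $N\geq1$, visits $N$ distinct errors in at most $(R+2)N$ steps.
\end{Lemma}

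\begin{proof}
Call a step $(e,\pm1)$ regular if $\langle e,n_0\rangle\geq2$. We claim that each $z=(i,j)$ with $i\in Z_j$ is the origin of a closed walk with a nonempty set of distinguished visits, called tips, such that:
\begin{itemize}
\item each tip is at an error;
\item at most two irregular steps occur between consecutive tips;
\item no irregular step occurs before the first tip or after the last one.
\end{itemize}
If $z$ is an error, the walk with no steps will do. Otherwise \eqref{rule} provides sites $z^\pm$ at level $j-1$, in $Z_{j-1}\cap(i+A(\pm n_0))$. By induction on $j$ they have such walks. We go from $z$ to $z^+$, follow the walk of $z^+$, and return to $z$. Then we go to $z^-$, follow its walk, and return to $z$. Of the four added steps the first and the last are regular. The other two lie between consecutive tips. This proves the claim.

If two tips are at the same site, we delete the part of the walk between them and merge them. The three properties are preserved. We end with $N$ tips at distinct errors and at most $2(N-1)$ irregular steps. Each of these lowers $\langle i,n_0\rangle$ by at most $R$. As the walk is closed, it has at most $R(N-1)$ regular steps. Finally, a marked site is either an error or one step away from a site as in the claim.
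\end{proof}

\begin{Lemma}\label{path}
Let $\alpha,\varrho>0$. If $\sigma$ is small enough, then for every finite set $J$ of levels and all deterministic points $(i_j)_{j\in J}$,
\[
\E\exp\big(\alpha\,\#\{j\in J:(i_j,j)\text{ is marked}\}\big)\leq(1+\varrho)^{|J|}.
\]
\end{Lemma}

\begin{proof}
For each marked $(i_j,j)$, take a walk with $N_j$ errors from Lemma \ref{cycle}. Its levels lie in the interval with centre $j$ and radius $(R+2)N_j$. By Vitali's lemma, some disjoint subfamily of these intervals, indexed by $J'$, covers all of them after dilation by three. So the number of marked sites is at most $7(R+2)\sum_{j\in J'}N_j$. The walks indexed by $J'$ have no error in common.

For a given origin and a given $N$, there are at most $C^N$ choices of the walk and of $N$ sites on it. We sum over $J'$ and over these choices. By \eqref{product}, the expectation is at most
\[
\prod_{j\in J}\Big(1+\sum_{N\geq1}\big(Ce^{7(R+2)\alpha}p_\sigma\big)^N\Big),
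\]
which is at most $(1+\varrho)^{|J|}$ for small $\sigma$.
\end{proof}

\subsection{Nucleation and growth}

Let $\rho=R^2+R$. Let $h$ equal a constant $h_0$ on $[s-2,s-1]$ and vanish elsewhere. We choose $h_0$ so large that the solution of $\dot V=f(t,k'',V)+h$ with $V(s-2)=-M$ satisfies $V(s-1)\geq\beta_3$. Then $V(s)\geq\beta_3$ too. Lemmas \ref{down} and \ref{local} provide constants $\rho'$ and $\kappa'$ with the following property. Suppose that $z=\sigma W-\int h$ satisfies $[z]_D\leq\kappa'$ on both cylinders
\[
[s-3,s-1]\times B(o,\rho'),\qquad [s-1,s]\times B(o,\rho'),
\]
and that $u\geq k''$ on them. Then $v(s)\geq\beta_2$ on every $Q_i$ with $|i-o|\leq\rho$.

We call $o\in\Z^d$ a \emph{seed} if these two bounds on $z$ hold. Since $\int\chi\neq0$, the function $\int h$ agrees on the cylinders with a Cameron--Martin shift of $\sigma W$. Hence the first bound has a probability $p>0$, which depends on $\sigma$. It is independent of the increments of $W$ after time $s-1$. The second bound has probability at least $3/4$ for small $\sigma$.

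Let $j_*=\lfloor(s_*-s)/T\rfloor$, and let $Z_0'$ be the set of points at distance more than $\rho$ from all seeds. For $j>j_*$, define $Z_j'$ by the rule \eqref{rule}. For $1\leq j\leq j_*$, use the same rule, but require $i+A(n)$ to meet $Z_{j-1}'$ for \emph{all} unit vectors $n$.

\begin{Lemma}\label{growth}
If $\sigma$ is small enough, then
\[
\Pro(i\in Z_j'\setminus Z_j)\leq C_\sigma(1+j)^d\exp\big(-c_\sigma\sqrt{\min(j,j_*)}\,\big).
\]
\end{Lemma}

\begin{proof}
Let $i\in Z_j'\setminus Z_j$, with $j\geq1$. Then $(i,j)$ is not an error, and one of the sets $i+A(\pm n_0)$ misses $Z_{j-1}$. That set meets $Z_{j-1}'$. So there is a point of $Z_{j-1}'\setminus Z_{j-1}$ within distance $R$ of $i$. By iterating this and taking a union bound, we may assume $j\leq j_*$.

If moreover $(i,j)$ is not marked, every set $i+A(n)$ contains such a point. Fix $o\in\Z^d$, and let $n$ point from $i$ to $o$. If $|i-o|\geq R^2$, the new point $i'$ satisfies
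\[
|i'-o|^2\leq|i-o|^2-4|i-o|+R^2\leq(|i-o|-1)^2.
\]
We thus obtain a path $i=i_j,i_{j-1},\dots,i_0$, with $i_l\in Z_l'\setminus Z_l$ and steps of length at most $R$, whose distances $r_l=|i_l-o|$ satisfy
\[
r_{l-1}\leq r_l-1+(R+1)\,1_{\{(i_l,l)\text{ marked}\}}\qquad\text{whenever }r_l\geq R^2.
\]

Suppose that $o$ is a seed and $|i-o|\leq j/2$. Then $r_0>\rho$. Let $q\leq j$ be maximal such that $r_0,\dots,r_q\geq R^2$. If $q<j$, then $r_q<R^2+R=\rho$, which also shows $q\geq1$. If $q=j$, then $r_q\leq q/2$. In both cases $r_q\leq\rho+q/2$. Summing the last inequality, we see that at least $q/(2R+2)$ of the sites $(i_l,l)$, $1\leq l\leq q$, are marked.

Let $\Gamma_q(o)$ be the event that some path on the levels $1,\dots,q$, with steps of length at most $R$ and $|i_q-o|\leq\rho+q$, has this many marked sites. There are at most $C^q$ such paths. By Lemma \ref{path} with $\alpha$ large, $\Pro(\Gamma_q(o))\leq8^{-q}$ for all $q\geq1$, if $\sigma$ is small. Moreover, $\Gamma_q(o)$ depends only on the increments of $W$ after time $s-1$ in $B(o,Cq)$.

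For large $j$, choose $\lfloor c\sqrt j\rfloor$ points $o$ in $B(i,j/2)$ at mutual distances at least $C'\sqrt j$, with $C'$ large. The events
\[
\{o\text{ is a seed}\}\setminus\bigcup_{q\leq\sqrt j}\Gamma_q(o)
\]
are independent, and each has probability at least $p\,(3/4-1/7)\geq p/2$. If $i\in Z_j'\setminus Z_j$, then either none of them occurs, or $\Gamma_q(o)$ occurs for one of these points and some $q>\sqrt j$. This has probability at most $(1-p/2)^{\lfloor c\sqrt j\rfloor}+C\sqrt j\,8^{-\sqrt j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $\cB_s$ be the union of the blocks $(s_{j-1},s_j]\times Q_i$ over the marked sites. Let $\cD_{s,s_*}$ be the union of the blocks for which $Z_{j-1}'\setminus Z_{j-1}$ has a point within distance $R$ of $i$. Part 2 follows from Lemma \ref{growth}.

For part 3, take $C_*=R/T$ and apply (R1) inductively in the backward cone of $(t,x)$. In case (a) this gives $v(s_j)\geq\beta_2$ on $Q_i$ for the sites of the cone with $i\notin Z_j$. In case (b) it gives the same for $i\notin Z_j'$. Rule (R2) then yields $v(t,x)\geq\beta_1$.

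For part 1, let $X$ be a path, and let $J$ be the set of levels whose time intervals meet $[t_0,t]$. Then $|J|\leq2+(t-t_0)/T$. For $\tau\in(0,T]$, let $N(\tau)$ count the $j\in J$ such that $(s_{j-1}+\tau,X_{s_{j-1}+\tau})\in\cB_s$. The time spent in $\cB_s$ is at most $\int_0^TN(\tau)\,d\tau$. We apply Jensen's inequality in $\tau$, and then Lemma \ref{path} with $\alpha=1+4(L+\lambda)T$ and $\varrho=\min(\lambda,1/10)$. This shows that $\cB_s$ is thin. The case $|J|=1$ of the lemma gives the bound $1/10$.
\end{proof}

From now on $0<\sigma\leq\sigma_0$, where $\sigma_0$ is chosen to work for both phases.

\section{Evolution families of measures for the fast equation}

A family $\{\nu_t\}_{t\in\R}$ of probability measures on $E$ is an \emph{evolution family} for \eqref{frozen} if, for all $s<t$, the solution started at time $s$ with law $\nu_s$, independently of the future noise, has law $\nu_t$ at time $t$.

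We first record the substitute for contraction. Suppose that
\[
\partial_tY=\A(t)Y+PY+G,
\]
where $P\leq L$ everywhere and $P\leq-\lambda$ outside the union of two thin sets. Let $X$ be the backward diffusion with generator $\A$ started at $(t,x)$, independent of the noise, and write $\mathbf E$ for the expectation over $X$. The Feynman--Kac formula gives
\begin{equation}\label{fk}
|Y(t,x)|\leq\mathbf E\Big[\Pi_{t_0}|Y(t_0,X_{t_0})|+\int_{t_0}^t\Pi_{t'}|G(t',X_{t'})|\,dt'\Big],
\end{equation}
where $\Pi_{t'}=\exp\int_{t'}^tP(\tau,X_\tau)\,d\tau$. For each fixed path, the Cauchy--Schwarz inequality and thinness yield $\|\Pi_{t'}\|_2\leq2e^{-\lambda(t-t')/2}$. Therefore
\begin{equation}\label{contract}
\E|Y(t,x)|\leq2e^{-\lambda(t-t_0)/2}\sup_{x'}\|Y(t_0,x')\|_2+C\sup_{t',x'}\|G(t',x')\|_2.
\end{equation}
This applies to the difference of two solutions that are both at least $\beta_1$ outside thin sets. In that case $P$ is the difference quotient of $f$ in $v$.

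For $k\geq k'$, let $v_s^k$ be the solution of \eqref{frozen} with $v_s^k(s)\equiv\beta_2$. By Proposition \ref{stable}, $v_s^k\geq\beta_1$ outside $\cB_s$. By \eqref{contract} and Lemma \ref{down}, for $s'<s<t$,
\begin{equation}\label{cauchy}
\E|v_s^k(t,x)-v_{s'}^k(t,x)|\leq C(1+|k|)\,e^{-\lambda(t-s)/2}.
\end{equation}
Lemma \ref{down} and interior parabolic estimates show that, for almost every realization, these functions are locally equicontinuous and share a bound of polynomial growth. Hence, as $s\to-\infty$ along the integers, they converge almost surely and locally uniformly to a solution $\eta^{+,k}$ of \eqref{frozen} on $\R\times\R^d$. Estimate \eqref{cauchy} holds with $\eta^{+,k}$ in place of $v_{s'}^k$. We denote by $\mu_t^{+,k}$ the law of $\eta^{+,k}(t)$. For $k\leq k_+-\theta$ we define $\eta^{-,k}$ and $\mu_t^{-,k}$ symmetrically.

\begin{Lemma}\label{window}
Let $k\geq k'$, $\tau\geq1$ and $D=[t-\tau,t]\times B(x,\tau^2)$. Let $v$ solve \eqref{fast}, with $\|u\|_2,\|v\|_2\leq M_1$ on $[t-\tau,t]\times\R^d$. Let $\cB$ be thin, and let $H$ be an event on which $|u-k|\leq\kappa$ on $D$ and $v\geq\beta_1$ on $D\setminus\cB$. Then
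\[
\E\big[1_H|v(t,x)-\eta^{+,k}(t,x)|\big]\leq C(1+M_1+|k|)\,e^{-\lambda\tau/2}+C\kappa\,\Pro(H)^{1/2}.
\]
\end{Lemma}

\begin{proof}
By \eqref{cauchy}, it is enough to estimate $Y=v-v_{t-\tau}^k$. We use \eqref{fk}, where $|G|\leq L|u-k|$. For the paths that stay in $B(x,\tau^2)$ we have $\|1_H\Pi_{t'}\|_2\leq2e^{-\lambda(t-t')/2}$, and $|G|\leq L\kappa$ on $H$. They give the right side, by the Cauchy--Schwarz inequality. The other paths have probability at most $Ce^{-c\tau^3}$, and for them $\Pi_{t'}\leq e^{L\tau}$. Their contribution is absorbed in the first term.
\end{proof}

\begin{Theorem}\label{phase}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H4}, and let $0<\sigma\leq\sigma_0$.
\begin{enumerate}
\item For $k\geq k_-+\theta$, the measures $\mu_t^{+,k}$ form an evolution family for \eqref{frozen}. They are invariant under spatial translations, the map $t\mapsto\mu_t^{+,k}$ is almost periodic, and $\Pro(\eta^{+,k}(t,x)\geq\beta_1)\geq9/10$.
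\item For $k\geq k_++\theta$, there is no other evolution family. Every solution $v$ started at time $s$ satisfies, for $t\geq s+2$,
\[
\E|v(t,x)-\eta^{+,k}(t,x)|\leq Ce^{-c\sqrt{t-s}},
\]
with constants that depend on $k$ and $\sigma$ but not on $s$, $x$ or the initial datum.
\item The symmetric statements hold for $\mu_t^{-,k}$, for $k\leq k_+-\theta$ and for $k\leq k_--\theta$ respectively. In particular, \eqref{frozen} has two distinct almost periodic evolution families for every $k\in[k_-+\theta,k_+-\theta]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The field $\eta^{+,k}(t)$ depends only on the increments of $W$ before time $t$, so its laws form an evolution family. Translation invariance and the probability bound are inherited from $v_s^k$. Continuity in $t$ follows from the continuity of $\eta^{+,k}$ and the moment bounds.

Let $\tau$ be a multiple of the period of $a$. Then $v_{s+\tau}^k(\cdot+\tau)$ has the law of the solution $\tilde v$ that starts from $\beta_2$ at time $s$, with $f$ replaced by $f(\cdot+\tau)$. Proposition \ref{stable} applies to this equation with the same constants. We use \eqref{contract} for $v_s^k-\tilde v$ and let $s\to-\infty$. The distance between $\mu_{t+\tau}^{+,k}$ and $\mu_t^{+,k}$ is then at most
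\[
C\sup_{s\leq t',\,x}\big\|f(t'+\tau,k,v_s^k(t',x))-f(t',k,v_s^k(t',x))\big\|_2.
\]
By the moment bounds and the polynomial growth of $f$, this is arbitrarily small for a relatively dense set of $\tau$. Part 1 follows.

For part 2 we may assume $t-s$ large. Apply Lemma \ref{window} with $\tau=(t-s)/2$, $\kappa=0$ and $\cB=\cB_{s+3}$. Let $H$ be the event that $\cD_{s+3,\infty}$ misses $D$. By Proposition \ref{stable}, the assumptions of the lemma hold and $\Pro(H^c)\leq Ce^{-c\sqrt{t-s}}$. On $H^c$ we use the moment bounds of Lemma \ref{down}. This proves the estimate. If $\{\nu_t\}$ is any evolution family, we integrate the estimate against $\nu_s$ and let $s\to-\infty$. We obtain $\nu_t=\mu_t^{+,k}$.
\end{proof}

\begin{Remark}\label{crystal}
For systems, the response need not have the period of the coefficients. Let $a$ and $f$ have period $\pi_0$, with $k_-\leq-2\theta$ and $k_+\geq2\theta$, as in \eqref{explicit} for small $\theta$. Let $O(t)$ be the rotation of $\R^3$ about $(1,1,1)$ by the angle $2\pi t/(3\pi_0)$, so that $O(\pi_0)$ is a cyclic permutation. Let $\mathbf f$ act as $f(t,0,\cdot)$ on each coordinate, and consider
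\[
d\mathbf w=\big[\A(t)\mathbf w+\dot OO^{-1}\mathbf w+O\,\mathbf f(t,O^{-1}\mathbf w)+\mathbf g(t,x,\mathbf w)\big]dt+\sigma\,d\mathbf W.
\]
Here $\mathbf W$ consists of three independent copies of $W$, and $\mathbf g$ is any Lipschitz function with period $\pi_0$ in time and $|\mathbf g|\leq\lambda\theta$. All coefficients have period $\pi_0$. Each coordinate of $O^{-1}\mathbf w$ solves \eqref{fast}, with a noise distributed as $W$ and an input in $[-\theta,\theta]$. Start from $(\beta_2,-\beta_2,-\beta_2)$. By Proposition \ref{stable}, for every $j$ and $x$, the signs of $\mathbf w(j\pi_0,x)$ are those of $O(\pi_0)^j(1,-1,-1)$ with probability at least $7/10$. So the period is tripled for all time, whatever $\mathbf g$ is. A stable subharmonic response of this kind was proposed for driven Langevin systems in \cite{mzyz}, also on the basis of Toom's mechanism.
\end{Remark}

\section{The averaged equations}

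By Theorem \ref{phase}, the function $t\mapsto\E\,b(k,\eta^{\pm,k}(t,x))$ is almost periodic and does not depend on $x$. We define
\[
\bar b^\pm(k)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\E\,b\big(k,\eta^{\pm,k}(t,0)\big)\,dt,
\]
for $k\geq k_-+\theta$ and for $k\leq k_+-\theta$ respectively. The two averaged equations are
\begin{equation}\label{averaged}
\partial_t\bar u^\pm=\Delta\bar u^\pm+\bar b^\pm(\bar u^\pm)+S,\qquad\bar u^\pm(0)=u_0.
\end{equation}
They are well posed as long as the solution stays in the domain of $\bar b^\pm$, by the next lemma.

\begin{Lemma}\label{lln}
The functions $\bar b^\pm$ are Lipschitz continuous and locally bounded, uniformly in $\sigma\leq\sigma_0$. If $k\geq k'$ and $\varphi$ is bounded with compact support, then, as $\e\to0$,
\[
\iint\varphi(t,\xi)\Big[b\big(k,\eta^{+,k}(t/\e,\xi/\delta)\big)-\bar b^+(k)\Big]d\xi\,dt\to0\qquad\text{in }L^1(\Omega).
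\]
\end{Lemma}

\begin{proof}
Estimate \eqref{contract} for $v_s^k-v_s^l$ gives $\E|\eta^{+,k}(t,x)-\eta^{+,l}(t,x)|\leq C|k-l|$. Local boundedness follows from Lemma \ref{down}.

The expectation of the integral tends to zero, since an almost periodic function has a mean value. In the centred part, replace $\eta^{+,k}(t',x)$ by $v_{t'-\tau}^k(t',x)$. By \eqref{cauchy}, the error is $O(e^{-\lambda\tau/2})$ in $L^1(\Omega)$. The new variables are independent when their times $t'$ differ by more than $\tau$. So the variance of the resulting integral is $O(\e\tau)$. We let $\e\to0$ and then $\tau\to\infty$.
\end{proof}

\section{The averaging limit}

Let $u$ be continuous on $[0,\infty)\times\R^d$. We define $\cO^+(u)$ as the set of points $(t,\xi)$ for which there is $t_0\in[0,t)$ such that, with $B=B(\xi,\ell C_*(t-t_0))$,
\begin{itemize}
\item $u>k_-+\theta$ on $[t_0,t]\times B$;
\item either $u(t_0)>k_++\theta$ on $B$, or $t_0=0$ and $y>\beta_2$ on $B$.
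\end{itemize}
The set $\cO^-(u)$ is defined symmetrically. Both sets are open, and for $t>0$ they contain $\{u>k_++\theta\}$ and $\{u<k_--\theta\}$ respectively. If $\ell=0$, the ball $B$ is a point, and we recover the relay described in the Introduction. If $\ell>0$, the ball accounts for fronts arriving from elsewhere.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1}--\ref{H4}, and fix $0<\sigma\leq\sigma_0$. Let $u$ be any limit in law of $u_\e$ as $\e\to0$. Then, almost surely, $u(0)=u_0$, the function $u$ is bounded and uniformly continuous on bounded time strips, and $F:=\partial_tu-\Delta u-S$ is a bounded function on such strips. Moreover,
\[
F=\bar b^+(u)\ \text{ a.e. on }\cO^+(u),\qquad F=\bar b^-(u)\ \text{ a.e. on }\cO^-(u).
\]
\end{Theorem}

The main step is the following lemma. It makes no use of the slow equation.

\begin{Lemma}\label{remainder}
Let $\{u_\e\}$ be any tight family of inputs whose second moments are bounded on bounded time strips, uniformly in $\e$. Let $v_\e$ solve the second equation of \eqref{sys}. Fix $0\leq t_0<t_1<t_2$ and concentric balls $B\subset\hat B$ whose radii differ by more than $\ell C_*(t_2-t_0)$. Let $\mathcal U$ be the open set of functions $u$ such that
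\[
u>k'\ \text{ on }[t_0,t_2]\times\hat B,\qquad u>k''\ \text{ on }[t_0,t_1]\times\hat B.
\]
The second condition may be dropped if $t_0=0$ and $y>\beta_2$ on $\hat B$. Then, for every smooth $\varphi$ supported in $(t_1,t_2)\times B$,
\[
R_\e:=1_{\mathcal U}(u_\e)\iint\varphi\,\big[b(u_\e,v_\e)-\bar b^+(u_\e)\big]\,d\xi\,dt\to0\qquad\text{in probability}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Xi(t,x)=[W]_{[t-1,t]\times B(x,1)}$. By Lemma \ref{down}, for $t\geq\e$,
\[
|v_\e(t,\xi)|\leq C\Big(1+\Xi(t/\e,\xi/\delta)+\sup_{[t-\e,t]\times B(\xi,\delta)}|u_\e|\Big).
\]
The field $\Xi$ is stationary, has finite variance and has a finite range of dependence. So its averages converge to a constant. Testing the slow equation and using tightness, we find that $F$ is a function with $|F|\leq C(1+|u|)$. By Lemma \ref{tight} and Fatou's lemma, $|u|e^{-|\xi|}$ is integrable on bounded strips. Hence Duhamel's formula holds for $u$, and iterating it shows that $u$ is bounded on such strips. Then $F$ is bounded, and $u$ is uniformly continuous.

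With the notation of Lemma \ref{remainder}, the functional
\[
\mathcal R(u)=-\iint\big[u\,(\partial_t\varphi+\Delta\varphi)+\varphi\,(S+\bar b^+(u))\big]d\xi\,dt
\]
is continuous on $\mathcal U$, and $R_\e=1_{\mathcal U}(u_\e)\mathcal R(u_\e)$. The set $\{u\in\mathcal U:|\mathcal R(u)|>\kappa\}$ is open for each $\kappa>0$. By the lemma and the portmanteau theorem, it has probability zero in the limit. Now let the times and balls be rational, and let $\varphi$ range over a countable dense set. The cylinders $(t_1,t_2)\times B$ for which $u\in\mathcal U$ cover $\cO^+(u)$. This proves the first identity, and the second is symmetric.
\end{proof}

\subsection{Proof of Lemma \ref{remainder}}

By tightness, we may restrict to the event that $u_\e$ lies in a compact set $\mathcal K$. Fix $\kappa\in(0,1)$. We divide the support of $\varphi$ into finitely many cells, so small that each $u\in\mathcal K$ oscillates by less than $\kappa/2$ on a fixed neighbourhood of each cell. There are values $l_1,\dots,l_N\geq k'$, bounded in terms of $\mathcal K$ and with $N\leq C_{\mathcal K}/\kappa$, that have the following property. For each cell $\Sigma$, the event $\{u_\e\in\mathcal K\cap\mathcal U\}$ splits into disjoint events $H_1,\dots,H_N$ such that $|u_\e-l_i|\leq\kappa$ near $\Sigma$ on $H_i$.

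Fix $(t,\xi)\in\Sigma$ and $\tau\geq1$. We pass to the variables of \eqref{fast} and set
\[
D=[t/\e-\tau,t/\e]\times B(\xi/\delta,\tau^2),\qquad s=t_0/\e+3,\qquad s_*=t_1/\e.
\]
For the points of $D$, the balls in Proposition \ref{stable}(3) have radius at most $C_*(t_2-t_0)/\e+C$. Since $\delta/\e\to\ell$, they lie in $\hat B/\delta$ for small $\e$. So on $\{u_\e\in\mathcal U\}$, case (b) shows that the fast motion is at least $\beta_1$ on $D\setminus(\cB_s\cup\cD_{s,s_*})$. The probability that $\cD_{s,s_*}$ meets $D$ is at most $C_{\sigma,\tau}\,\e^{-d}e^{-c/\sqrt\e}$, which tends to zero. If the second condition in $\mathcal U$ is dropped, we use case (a) with $s=0$ instead.

The second moments of $v_\e$ are bounded, by \eqref{moments}. We apply Lemma \ref{window} to the part of each $H_i$ on which $\cD_{s,s_*}$ misses $D$. Since $\sum_i\Pro(H_i)^{1/2}\leq\sqrt N$, we obtain, uniformly on $\Sigma$,
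\[
\limsup_{\e\to0}\sum_{i=1}^N\E\Big[1_{H_i}\big|v_\e(t,\xi)-\eta^{+,l_i}(t/\e,\xi/\delta)\big|\Big]\leq C_{\mathcal K}Ne^{-\lambda\tau/2}+C\kappa\sqrt N.
\]
Letting $\tau\to\infty$, we see that the left side is at most $C_{\mathcal K}\sqrt\kappa$.

The functions $b$ and $\bar b^+$ are Lipschitz continuous. So, on $H_i$, we may replace the bracket in $R_\e$ over $\Sigma$ by
\[
b\big(l_i,\eta^{+,l_i}(t/\e,\xi/\delta)\big)-\bar b^+(l_i),
\]
with a total error of at most $C_{\mathcal K}\sqrt\kappa$ in $L^1(\Omega)$ in the limit. There are finitely many cells and values $l_i$, and each of the resulting integrals tends to zero by Lemma \ref{lln}. Hence $\limsup_{\e\to0}\E[1_{\mathcal K}(u_\e)|R_\e|]\leq C_{\mathcal K}\sqrt\kappa$. As $\kappa$ is arbitrary, the lemma follows. \qed

\subsection{Consequences for the slow motion}

\begin{Corollary}\label{converge}
Suppose that the solution $\bar u^+$ of \eqref{averaged} satisfies $\inf\bar u^+>k_-+\theta$ on $[0,t^*]\times\R^d$. Suppose also that either $\inf u_0>k_++\theta$ or $\inf y>\beta_2$. Then, for all $r,\kappa>0$,
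\[
\lim_{\e\to0}\Pro\Big(\sup_{t\leq t^*,\,|\xi|\leq r}|u_\e(t,\xi)-\bar u^+(t,\xi)|>\kappa\Big)=0.
\]
The symmetric statement holds for $\bar u^-$.
\end{Corollary}

\begin{proof}
Let $u$ be a limit point. Let $t_1$ be the supremum of the $t\leq t^*$ such that $\inf u>k'$ on $[0,t]\times\R^d$. Then $(0,t_1)\times\R^d\subset\cO^+(u)$, so $u=\bar u^+$ up to time $t_1$. Uniform continuity forces $t_1=t^*$. Thus all limit points agree with the deterministic function $\bar u^+$.
\end{proof}

The next result needs no assumption on the range of the slow motion. It bounds the memory of the fast state by the width of the hysteresis interval.

\begin{Corollary}\label{forget}
Assume that $b$ is nonincreasing in $v$. Let $u$ and $\tilde u$ be limit points with the same $u_0$ and $S$, and with arbitrary initial data for the fast motion. Then, almost surely and under any coupling,
\[
\sup_\xi|u(t,\xi)-\tilde u(t,\xi)|\leq(k_+-k_-+2\theta)\,e^{Lt},\qquad t\geq0.
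\]
In particular, if $a(t)=\gamma(t)a(0)$, the right side is $2\theta e^{Lt}$, and $\theta$ can be taken arbitrarily small as $\sigma\to0$.
\end{Corollary}

\begin{proof}
Let $k>k''$, and let $v_\e'$ be the fast motion driven by the input $u_\e\vee k$. Then $v_\e\leq v_\e'$, so that
\[
b(u_\e,v_\e)\geq b(u_\e\vee k,v_\e')-L(k-u_\e)^+.
\]
We apply Lemma \ref{remainder} to $u_\e\vee k$, which always lies in $\mathcal U$. It follows that every limit point satisfies
\[
F\geq\bar b^+(u\vee k)-L(k-u)^+\quad\text{a.e.},
\]
first for rational $k>k''$ and then, by continuity, for all $k>k''$ at once. A symmetric upper bound holds for $k<k_--\theta$.

Let $\omega=k_+-k_-+2\theta$. At a point where $u-\tilde u>\omega$, either $u>k_++\theta$ or $\tilde u<k_--\theta$. In the first case $F=\bar b^+(u)$, and the above bound for $\tilde u$, with $k=u(t,\xi)$, gives $F-\tilde F\leq L(u-\tilde u)$. The second case is symmetric. The maximum principle yields $u-\tilde u\leq\omega e^{Lt}$, and we may exchange $u$ and $\tilde u$.
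\end{proof}

\begin{Example}\label{counter}
Suppose that $a(t)$ is not a scalar multiple of a constant matrix. Take the FitzHugh--Nagumo system \eqref{fhn}, with $I$ and $\Lambda$ from Theorem \ref{conformal}, for instance \eqref{explicit}. Choose $\theta$ so that $k_-+\theta<0<k_+-\theta$. For $k$ between these two values, comparison gives $\eta^{+,k}\geq\eta^{-,k}$. By Theorem \ref{phase}, the difference is at least $2\beta_1$ with probability at least $4/5$. Hence
\[
\bar b^-(k)-\bar b^+(k)\geq\beta_1.
\]
Let $u_0\equiv0$ and $S\equiv0$. By Corollary \ref{converge}, on a fixed time interval the slow motion converges to $\bar u^+$ if $y\equiv1$, and to $\bar u^-$ if $y\equiv-1$. By Lemma \ref{lln}, at small positive times these limits differ by an amount that is bounded below uniformly in $\sigma\leq\sigma_0$. Therefore no averaged equation for the slow variable alone can hold.

The effect does not rely on prepared initial data. A suitable stimulus $S(t)$ brings the slow motion to $0$ from above $k_++\theta$, and another one brings it to $0$ from below $k_--\theta$. If the stimulus is then switched off, Corollary \ref{converge} shows that the slow motion continues with drift $\bar b^+$ in the first case and with drift $\bar b^-$ in the second, for every $y$.
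\end{Example}

\end{document}
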